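\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Real}{\mathcal{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Lap}{\mathbf{L}}
\newcommand{\Sw}{\mathbf{S}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title[Switch chains via restricted transpositions]
{Mixing Times of Switch Chains\\via Restricted Transpositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10; Secondary 05C80, 05C81}

\begin{document}

\begin{abstract}
The switch chain samples a simple graph with prescribed degrees by repeatedly
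rewiring two random edges. Using high-dimensional expansion, Robertson recently
showed that it mixes in $O(\Delta^{2}m\log m)$ steps when $m\ge C\Delta^{8}$,
where $m$ counts the edges and $\Delta$ is the largest degree. We give a short
proof of this theorem. We lift the chain to the transposition walk on a subset
of the symmetric group. The spectral gap then comes from squaring the Laplacian
and using the spectra of complete bipartite graphs on at most six vertices. A
warm start comes from an entrywise inequality between two matrices.

The proof also weakens the hypothesis: the mixing time is at most
$25\Delta^{2}m\log m$ as soon as $m\ge 32\Delta^{2}$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a set $V$ of $n$ vertices and positive integers $(d_v)_{v\in V}$. A
\emph{realization} is a simple graph on $V$ in which each $v$ has degree $d_v$.
Let $\Real$ be the set of realizations, suppose that $|\Real|\ge2$, and let
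$\pi$ be the uniform measure on $\Real$. Put $m=\frac12\sum_v d_v$ and
$\Delta=\max_v d_v$.

A \emph{switch} replaces two vertex-disjoint edges of a realization by two
non-edges covering the same four vertices. The \emph{switch chain} $\Sw$ is idle
with probability $1/2$. When it is not idle, it draws a uniform pair of
vertex-disjoint edges and a uniform perfect matching of their endpoints, and
substitutes the matching for the pair if this is a switch. Every realization has
$a=\binom m2-\sum_v\binom{d_v}2$ pairs of vertex-disjoint edges, so
\begin{equation}\label{eq:kernel}
  \Sw(G,H)=\frac1{6a}\qquad\text{whenever $G$ and $H$ differ by a switch.}
\end{equation}
Thus $\Sw$ is symmetric. It is irreducible by the classical fact that any two
realizations are joined by a sequence of switches~\cite[Thm.~1.3.33]{West}. Its
\emph{mixing time} $\tmix(\Sw)$ is the least $r$ such that
$\|\Sw^r(G,\cdot)-\pi\|_{\mathrm{TV}}\le1/4$ for all $G\in\Real$.

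Following work of Kannan, Tetali, and Vempala~\cite{KTV} on bipartite graphs,
Cooper, Dyer, and Greenhill~\cite{CDG} proved polynomial mixing for $d$-regular
graphs and conjectured the bound $O_d(n\log n)$. Polynomial bounds were later
extended to many irregular sequences~\cite{GS,EGMMSS}, and recent preprints of
Fu, Qin, and Wang~\cite{FQW} and of OpenAI~\cite{OpenAI} treat all bipartite and
all undirected sequences, respectively. Tikhomirov and Youssef~\cite{TY1,TY2}
reached the order $n\log n$ for regular bipartite graphs of fixed degree. The
conjecture itself was settled by the following theorem.

\begin{theorem}[Robertson~\cite{Robertson}]\label{thm:robertson}
For some absolute constant $C$, every degree sequence with $m\ge C\Delta^8$
satisfies $\tmix(\Sw)\le C\Delta^2m\log m$.
\end{theorem}

The proof in~\cite{Robertson} establishes expansion of the deep links of a
simplicial complex, applies a local-to-global theorem, compares block updates
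with two-edge updates in two stages, and concludes with a relative entropy
argument. We give a proof that needs none of these steps and yields a stronger
statement.

\begin{theorem}\label{thm:main}
Suppose that $m\ge32\Delta^2$. Then $\Sw$ has spectral gap at least $1/(6m)$,
and for all $G\in\Real$ and all integers $r\ge0$,
\begin{equation}\label{eq:main}
  \|\Sw^r(G,\cdot)-\pi\|_{\mathrm{TV}}\le(2m)^{3\Delta^2}e^{-r/(6m)}.
\end{equation}
In particular, $\tmix(\Sw)\le25\Delta^2m\log m$.
\end{theorem}

The proof is completed in Section~\ref{sec:compare}. It gives
Theorem~\ref{thm:robertson} with $C=32$. For $d$-regular graphs it gives the
bound $O(d^3n\log n)$ in the whole range $d\le n/64$.

We work in the symmetric group $\Sym_N$ on $[N]=\{1,\dots,N\}$, where $N\ge2$.
The \emph{transposition graph} joins $x\in\Sym_N$ to $x\tau$ for every
transposition $\tau$. For $\Omega\subseteq\Sym_N$, let $\Lap_\Omega$ be the
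Laplacian of the subgraph induced on $\Omega$:
\[
  (\Lap_\Omega f)(x)=\sum_{\tau\,:\,x\tau\in\Omega}\bigl(f(x)-f(x\tau)\bigr),
  \qquad x\in\Omega.
\]
We call the semigroup $e^{-t\Lap_\Omega}$ the \emph{restricted transposition
walk} on $\Omega$. We say that a nonempty set $\Omega$ is \emph{$D$-permissive}
if it has the following two properties.
\begin{enumerate}[label=(P\arabic*)]
  \item\label{P1} If $x\in\Omega$ and $i\in[N]$, then at most $D$ transpositions
  $\tau$ moving $i$ satisfy $x\tau\notin\Omega$.
  \item\label{P2} If $\sigma$ is a transposition and $x,x\sigma\in\Omega$, then
  at most $4D$ transpositions $\tau$ disjoint from $\sigma$ satisfy
  $x\tau\in\Omega$ and $x\sigma\tau\notin\Omega$.
\end{enumerate}
In words, few moves are blocked at any one position, and making one move blocks
few others. We will see that the switch chain, run in continuous time, is a
projection of the restricted walk on a $2\Delta^2$-permissive subset of
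$\Sym_{2m}$. Theorem~\ref{thm:main} then follows from two general estimates.

\begin{theorem}[Spectral gap]\label{thm:gap}
If $\Omega\subseteq\Sym_N$ is $D$-permissive, then every positive eigenvalue of
$\Lap_\Omega$ is at least $N-16D$.
\end{theorem}

\begin{theorem}[Warm start]\label{thm:heat}
If $\Omega\subseteq\Sym_N$ is $D$-permissive and $t_0=4(\log N)/N$, then every
entry of the matrix $e^{-t_0\Lap_\Omega}$ is at most $eN^{2D}/N!$.
\end{theorem}

Several of the ideas come from earlier work. Bounding a spectral gap by squaring
the generator is the method of Bochner and Bakry--\'Emery~\cite{BE}. It was
adapted to particle systems by Boudou, Caputo, Dai Pra, and Posta~\cite{BCDP},
and applied to weakly perturbed transposition walks in~\cite[App.~A]{BCP}. The
closest precedent for Theorem~\ref{thm:gap} is the argument of
Caputo~\cite{Caputo}, who groups overlapping exchanges into triples and handles
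disjoint ones by commutation. For $\Omega=\Sym_N$ our proof is essentially his;
see also~\cite{EMT} for a decomposition of the unrestricted walk over small
subgraphs. Caputo's reduction was brought to switch chains in~\cite{FQW,OpenAI},
where the basic move resamples the neighborhoods of two vertices and the local
inequalities require substantial work. The Bochner method has also recently
simplified the analysis of Glauber dynamics~\cite{GJMPPS}. Our observation is
that, for transpositions of half-edges, the simplicity constraint damages only
$O(\Delta^2)$ of the local inequalities involving a given move, while about $2m$
of them provide a gain.

The plan of combining a spectral gap with a warm start inherited from random
transpositions is Robertson's~\cite[Sec.~5]{Robertson}, and comparison with
random transpositions was used before in~\cite{TY1,TY2}.
Theorem~\ref{thm:heat} replaces Robertson's entropy estimates by the
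monotonicity of the exponential on nonnegative matrices. The verification
of~\ref{P1} is a standard switching count, a version of which appears
in~\cite[Sec.~3]{Robertson}. We use no result of~\cite{Robertson}, and we do not
reprove its theorem on link expansion.

Section~\ref{sec:background} collects the textbook facts that we need.
Section~\ref{sec:valid} encodes realizations by a permissive set.
Theorems~\ref{thm:gap} and~\ref{thm:heat} are the subjects of
Sections~\ref{sec:gap} and~\ref{sec:heat}, and Section~\ref{sec:compare}
transfers them to the switch chain.

\section{Background and notation}\label{sec:background}

Let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_{|\Real|}$ be the eigenvalues of
$\Sw$. They are nonnegative because $\Sw$ is lazy, and the \emph{spectral gap}
is $1-\lambda_2$. Let $\phi_1=\mathbf 1,\phi_2,\dots$ be corresponding real
eigenfunctions, orthonormal in $\ell^2(\Real,\pi)$. The Cauchy--Schwarz
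inequality gives the usual bound~\cite[Ch.~12]{LP}
\begin{equation}\label{eq:l2}
  4\|\Sw^r(G,\cdot)-\pi\|_{\mathrm{TV}}^2
  \le\sum_{j\ge2}\lambda_j^{2r}\phi_j(G)^2.
\end{equation}

Permutations are composed from right to left, and $\tau_{ik}$ is the
transposition of $i$ and $k$. On subsets of $\Sym_N$, norms and inner products
refer to counting measure. For $U\subseteq\Sym_N$ and a real function $f$ whose
domain contains $U$, write
\[
  \En_U(f)=\langle f,\Lap_Uf\rangle=\sum_{\{x,y\}}\bigl(f(x)-f(y)\bigr)^2,
\]
where the sum is over the edges of the transposition graph inside $U$. If there
is at least one such edge, let $\gamma(U)$ be the smallest positive eigenvalue
of $\Lap_U$. Expanding $f$ in eigenfunctions shows that
\begin{equation}\label{eq:square}
  \|\Lap_Uf\|^2\ge\gamma(U)\,\En_U(f).
\end{equation}

We need two known spectra. First, for $p,q\ge1$, the Laplacian of the complete
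bipartite graph $K_{p,q}$ has eigenvalues $0$, $p$, $q$, $p+q$, with respective
multiplicities $1$, $q-1$, $p-1$, $1$. Hence
\begin{equation}\label{eq:bipartite}
  \gamma(K_{3,3})=3,\qquad\gamma(K_{2,2})=\gamma(K_{1,1})=2,\qquad
  \gamma(K_{p,q})\ge1.
\end{equation}

The second is the spectrum of the whole transposition graph. For a partition
$\rho=(\rho_1\ge\rho_2\ge\cdots)$, let $\dim\rho$ be the number of standard
Young tableaux of shape $\rho$. Recall that
$\sum_{\rho\vdash k}(\dim\rho)^2=k!$ for every $k\ge0$.

\begin{theorem}[Frobenius; see~{\cite{DS} or~\cite[Ch.~3D]{Diaconis}}]
\label{thm:frobenius}
The eigenvalues of $\Lap_{\Sym_N}$, counted with multiplicity, consist of
$(\dim\rho)^2$ copies of
\[
  \binom N2-\sum_i\sum_{j=1}^{\rho_i}(j-i)
\]
for each partition $\rho$ of $N$.
\end{theorem}

\section{Valid permutations}\label{sec:valid}

Our first task is to encode realizations by permutations, using an ordered form
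of the configuration model~\cite{Bollobas}. Let $N=2m$, and fix a map
$\omega:[N]\to V$ that takes each value $v$ exactly $d_v$ times. Divide $[N]$
into the $m$ \emph{slots} $\{1,2\},\{3,4\},\dots$, and let $i'$ be the other
element of the slot containing $i$.

For $x\in\Sym_N$, write $x_i=\omega(x(i))$, and say that the slot $\{i,i'\}$
\emph{holds} the edge $x_ix_{i'}$. These $m$ edges form a multigraph $\Phi(x)$
with degrees $(d_v)$. Call $x$ \emph{valid} if $\Phi(x)$ is simple.

Passing from $x$ to $x\tau_{ik}$ exchanges $x_i$ and $x_k$. If $k=i'$, this does
not change $\Phi(x)$. Otherwise it makes the replacement
\begin{equation}\label{eq:move}
  x_ix_{i'},\ x_kx_{k'}\quad\longmapsto\quad x_kx_{i'},\ x_ix_{k'}.
\end{equation}
In particular,
\begin{equation}\label{eq:change}
  \Phi(x\tau_{ik})\ne\Phi(x)\quad\Longrightarrow\quad
  k\ne i',\quad x_k\ne x_i,\quad x_{k'}\ne x_{i'}.
\end{equation}

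\begin{proposition}\label{prop:permissive}
The set of valid permutations is $D$-permissive with $D=2\Delta^2$.
\end{proposition}

\begin{proof}
For~\ref{P1}, suppose that $x$ is valid and $x\tau_{ik}$ is not.
By~\eqref{eq:change}, only the second of the two new edges in~\eqref{eq:move}
contains $x_i$, so they are distinct. One of them must therefore be a loop or an
edge of $\Phi(x)$. If this is $x_kx_{i'}$, then $x_k$ is either $x_{i'}$ or a
neighbor of $x_{i'}$ other than $x_i$. That leaves at most $\Delta$ choices for
$x_k$, and so at most $\Delta^2$ choices for $k$. If it is $x_ix_{k'}$, then
$x_{k'}$ is either $x_i$ or a neighbor of $x_i$ other than $x_{i'}$, which again
leaves at most $\Delta^2$ choices for $k$.

For~\ref{P2}, fix $\sigma=\tau_{ij}$ with $x$ and $x\sigma$ valid. We count the
transpositions $\tau=\tau_{kl}$ disjoint from $\sigma$ for which $x\tau$ is
valid and $x\sigma\tau$ is not. By~\ref{P1} at $x\sigma$, at most $2D$ of them
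move $i'$ or $j'$.

For each remaining $\tau$, no slot is touched by both $\sigma$ and $\tau$. In
$x\sigma\tau$, the slots untouched by $\tau$ hold the same edges as in
$x\sigma$, and the slots untouched by $\sigma$ hold the same edges as in
$x\tau$. Since $x\sigma$ and $x\tau$ are valid, $\Phi(x\sigma\tau)$ has no loop,
and it must have a repeated edge $uv$ held both by a slot touched by $\sigma$
and by a slot touched by $\tau$. The former slot leaves at most two choices for
$uv$, determined by $x$ and $\sigma$. Also $l\ne k'$ by~\eqref{eq:change}, so
the latter slot holds $x_kx_{l'}$ or $x_lx_{k'}$. After exchanging the names of
$k$ and $l$ if necessary, we have $\{x_k,x_{l'}\}=\{u,v\}$. This equation has
at most $2d_ud_v\le D$ solutions $(k,l)$. The total count is thus at most
$2D+2D$.
\end{proof}

\section{Spectral gaps of restricted transposition walks}\label{sec:gap}

We next prove Theorem~\ref{thm:gap}. The cross terms in $\|\Lap_\Omega f\|^2$
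are indexed by paths of length two, and we will sort these paths into small
complete bipartite graphs.

A \emph{cell} is a left coset of a subgroup $\langle\sigma,\tau\rangle$
generated by two distinct transpositions. If $\sigma$ and $\tau$ are disjoint,
this subgroup is $\{1,\sigma,\tau,\sigma\tau\}$; otherwise it is the symmetric
group on three points. In both cases all of its odd elements are transpositions,
and any two of them generate it. This has two consequences.
\begin{enumerate}[label=(\roman*)]
  \item\label{cell1} A cell induces $K_{2,2}$ or $K_{3,3}$, the two sides being
  its even and its odd elements. Hence any subset of a cell that contains an
  edge induces some $K_{p,q}$.
  \item\label{cell2} Every path $x\sigma,\,x,\,x\tau$ with $\sigma\ne\tau$ lies
  in exactly one cell, namely $x\langle\sigma,\tau\rangle$.
\end{enumerate}

\begin{lemma}\label{lem:cells}
If $\Omega$ is $D$-permissive, then every edge $\{x,y\}$ inside $\Omega$
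satisfies
\[
  2+\sum_{\text{\rm cells }C\ni x,y}\bigl(\gamma(C\cap\Omega)-2\bigr)\ge N-16D.
\]
\end{lemma}

\begin{proof}
Write $y=x\sigma$ with $\sigma=\tau_{ij}$. By~\ref{cell1}
and~\eqref{eq:bipartite}, every summand is at least $-1$.

The edge lies in $N-2$ cells of size six, namely
$\{x,y,x\tau_{ik},x\tau_{jk},y\tau_{ik},y\tau_{jk}\}$ for $k\notin\{i,j\}$.
By~\ref{P1}, all but at most $4D$ of them are contained in $\Omega$, and each
cell contained in $\Omega$ contributes $\gamma(K_{3,3})-2=1$. The cells of size
six therefore contribute at least $N-2-8D$.

The other cells containing the edge are $\{x,y,x\tau,y\tau\}$, with $\tau$
disjoint from $\sigma$. If both or neither of $x\tau$ and $y\tau$ lie in
$\Omega$, then $C\cap\Omega$ induces $K_{2,2}$ or $K_{1,1}$, and the summand is
zero. By~\ref{P2}, applied at $x$ and at $y$, at most $8D$ choices of $\tau$
remain. These cells therefore contribute at least $-8D$.
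\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $f:\Omega\to\mathbb R$. For any $U\subseteq\Omega$, expanding the square
gives
\[
  \|\Lap_Uf\|^2-2\En_U(f)
  =\sum_{(y,x,z)}\bigl(f(x)-f(y)\bigr)\bigl(f(x)-f(z)\bigr),
\]
where the sum is over ordered triples in $U$ such that $y$ and $z$ are distinct
neighbors of $x$. By~\ref{cell2}, each such triple in $\Omega$ lies in exactly
one cell. Let $C$ range over the cells that contain an edge inside $\Omega$.
Then
\begin{align*}
  \|\Lap_\Omega f\|^2
  &=2\En_\Omega(f)
    +\sum_C\Bigl(\|\Lap_{C\cap\Omega}f\|^2-2\En_{C\cap\Omega}(f)\Bigr)\\
  &\ge2\En_\Omega(f)
    +\sum_C\bigl(\gamma(C\cap\Omega)-2\bigr)\En_{C\cap\Omega}(f)\\
  &\ge(N-16D)\,\En_\Omega(f).
\end{align*}
The first inequality is~\eqref{eq:square}. The second follows by applying
Lemma~\ref{lem:cells} to the coefficient of each $(f(x)-f(y))^2$. For an
eigenfunction with eigenvalue $\mu>0$, we obtain $\mu^2\ge(N-16D)\mu$, as
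required.
\end{proof}

\section{Heat kernels of restricted transposition walks}\label{sec:heat}

We turn to Theorem~\ref{thm:heat}. For the unrestricted walk, a crude form of
the estimate of Diaconis and Shahshahani~\cite{DS} suffices, and we include its
short derivation. Recall that $t_0=4(\log N)/N$.

\begin{lemma}\label{lem:free}
Every entry of $e^{-t_0\Lap_{\Sym_N}}$ is at most $e/N!$.
\end{lemma}

\begin{proof}
The matrix is positive semidefinite, and its diagonal is constant by vertex
transitivity. So it is enough to show that its trace is at most $e$. If
$\rho_1=N-k$, then the eigenvalue in Theorem~\ref{thm:frobenius} is at least
\[
  \binom N2-\sum_i\frac{\rho_i(\rho_i-1)}2
  \ge\binom N2-\frac{N(\rho_1-1)}2=\frac{Nk}2.
\]
A standard tableau of shape $\rho$ is determined by the set of $k$ entries below
its first row and a standard tableau of shape $(\rho_2,\rho_3,\dots)$. Hence
$\sum_{\rho:\,\rho_1=N-k}(\dim\rho)^2\le\binom Nk^2k!\le N^{2k}/k!$. Since
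$e^{-t_0Nk/2}=N^{-2k}$, the trace is at most $\sum_{k\ge0}1/k!=e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $\mathbf A=\binom N2\Id-\Lap_{\Sym_N}$ be the adjacency matrix of the
transposition graph. Let $\mathbf B$ be the matrix $\binom N2\Id-\Lap_\Omega$ on
$\Omega$, extended by zeros to $\Sym_N$. Its off-diagonal entries lie between
zero and those of $\mathbf A$. For $x\in\Omega$, the entry $\mathbf B(x,x)$
counts the transpositions $\tau$ with $x\tau\notin\Omega$, and is at most $ND/2$
by~\ref{P1}. Thus
\[
  0\le\mathbf B\le\mathbf A+\tfrac12ND\,\Id\qquad\text{entrywise.}
\]
Entrywise inequalities between nonnegative matrices pass to powers, and hence to
exponentials. So for $x,y\in\Omega$,
\[
  e^{-t_0\Lap_\Omega}(x,y)
  =e^{-t_0\binom N2}\,e^{t_0\mathbf B}(x,y)
  \le e^{t_0ND/2}\,e^{-t_0\Lap_{\Sym_N}}(x,y)
  \le\frac{eN^{2D}}{N!},
\]
where the last step is Lemma~\ref{lem:free}.
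\end{proof}

\section{Comparing transposition walks and switch chains}\label{sec:compare}

It remains to return to graphs. From now on $N=2m$, and $\Omega$ is the set of
valid permutations.

\begin{lemma}\label{lem:project}
All fibers of $\Phi:\Omega\to\Real$ have the same positive size, and every
$f:\Real\to\mathbb R$ satisfies
\[
  \Lap_\Omega(f\circ\Phi)=12a\,\bigl((\Id-\Sw)f\bigr)\circ\Phi.
\]
\end{lemma}

\begin{proof}
The edges of a realization can be ordered and oriented in $2^mm!$ ways, and each
resulting sequence $(x_1,\dots,x_N)$ comes from $\prod_vd_v!$ permutations. This
proves the first claim.

Let $x\in\Omega$ and $G=\Phi(x)$. Suppose that $x\tau_{ik}$ is valid and
$\Phi(x\tau_{ik})\ne G$. None of the four edges in~\eqref{eq:move} is a loop, so
by~\eqref{eq:change} the four vertices there are distinct, and~\eqref{eq:move}
is a switch. Conversely, each switch of $G$ has the form~\eqref{eq:move} for
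exactly two transpositions, $\tau_{ik}$ and $\tau_{i'k'}$. Therefore
$\Lap_\Omega(f\circ\Phi)(x)=2\sum_H(f(G)-f(H))$, where $H$ ranges over the
realizations one switch away from $G$. Now apply~\eqref{eq:kernel}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:project}, $\phi_j\circ\Phi$ is an eigenfunction of
$\Lap_\Omega$ with eigenvalue $\mu_j=12a(1-\lambda_j)$, which is positive for
$j\ge2$. Proposition~\ref{prop:permissive} and Theorem~\ref{thm:gap} give
\begin{equation}\label{eq:mu}
  \mu_j\ge2m-32\Delta^2\ge m\qquad(j\ge2).
\end{equation}
Since $a\le m^2/2$, it follows that $1-\lambda_2\ge1/(6m)$.

Fix $G\in\Real$ and $x\in\Phi^{-1}(G)$, and let
$f=\mathbf 1_{\{G\}}/\pi(G)=\sum_j\phi_j(G)\phi_j$. Evaluate
$e^{-t_0\Lap_\Omega}(f\circ\Phi)$ at $x$ using each of these two expressions for
$f$. By Theorem~\ref{thm:heat} and the equality $|\Phi^{-1}(G)|=\pi(G)|\Omega|$,
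\begin{equation}\label{eq:warm}
  \sum_je^{-t_0\mu_j}\phi_j(G)^2
  =\frac1{\pi(G)}\sum_{y\in\Phi^{-1}(G)}e^{-t_0\Lap_\Omega}(x,y)
  \le|\Omega|\,\frac{eN^{4\Delta^2}}{N!}\le eN^{4\Delta^2}.
\end{equation}

In proving~\eqref{eq:main} we may assume that $r\ge6m\log N$, as otherwise its
right-hand side exceeds $1$. Then $t=r/(3m^2)$ is at least $t_0=2(\log N)/m$.
For $j\ge2$, the bounds $\lambda_j\ge0$, $a\le m^2/2$, and~\eqref{eq:mu} give
\[
  \lambda_j^{2r}\le e^{-r\mu_j/(6a)}\le e^{-t\mu_j}
  \le e^{-(t-t_0)m}e^{-t_0\mu_j}=N^2e^{-r/(3m)}e^{-t_0\mu_j}.
\]
Inserting this in~\eqref{eq:l2} and using~\eqref{eq:warm}, we obtain
\[
  4\|\Sw^r(G,\cdot)-\pi\|_{\mathrm{TV}}^2
  \le eN^{4\Delta^2+2}e^{-r/(3m)}\le4N^{6\Delta^2}e^{-r/(3m)},
\]
which is~\eqref{eq:main}.

Finally, the right-hand side of~\eqref{eq:main} is at most $1/4$ once
$r\ge18\Delta^2m\log(2m)+6m\log4$. Since $m\ge32$, we have
$\log2\le\frac15\log m$, so this threshold is at most $24\Delta^2m\log m$.
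Rounding up gives $\tmix(\Sw)\le25\Delta^2m\log m$.
\end{proof}

\section*{Acknowledgements and AI Methodology}

This paper was prompted by~\cite{Robertson}, to which
Theorem~\ref{thm:robertson} and the resolution of the Cooper--Dyer--Greenhill
conjecture are due. The present argument and text were produced by Claude, an AI
model, building on the ideas credited in Section~\ref{sec:intro}.

\end{document}
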